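# Statistical Equivalence of Pointwise Maximal Leakage and Local Differential Privacy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pointwise maximal leakage (PML) relaxes local differential privacy (LDP) by protecting users only under the distributions in a given model. We determine how much data this relaxation can save, for all models and all statistical tasks at once. For $\varepsilon\ge1$, the output of any non-interactive $\varepsilon$-PML protocol with $n$ users can be reproduced within total variation $\delta$ by an interactive $\varepsilon$-LDP protocol with $O(n+e^\varepsilon\log^2(ne^\varepsilon/\delta))$ users. The constant is universal. Raising the LDP parameter by $\Delta$ reduces the leading factor to $1+\Theta(e^{-\Delta})$, and an additive term of order $e^\varepsilon$ is necessary. For $c$-interior PML, the equivalence extends to every $\varepsilon>0$. If the PML users share one kernel and the simulation must also be non-interactive, the worst-case factor for large $\varepsilon$ and $n$ is $\Theta(\varepsilon)$. The proofs remove the noise required by LDP with Bernoulli factories, many of which share the same users.

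## I. Introduction

A kernel $\mathsf K$ satisfies $\alpha$-local differential privacy if
$$\mathsf K(B|x)\le e^\alpha\,\mathsf K(B|x')\qquad\text{for all }x,x',B.$$
This guarantee needs no assumption on the data, and its cost in samples can be large [2], [3]. Pointwise maximal leakage [4] offers a way to use assumptions. Given a model $\mathcal P$, it asks only that
$$\mathsf K(B|x)\le e^\varepsilon\,(P\mathsf K)(B)\qquad\text{for all }x,\ B,\text{ and }P\in\mathcal P.\tag{1}$$
When $\mathcal P$ contains every distribution, (1) is LDP [5]. Smaller models admit many more kernels [6], [7]. For example, a deterministic quantizer whose cells all have probability at least $e^{-\varepsilon}$ satisfies (1), although no nonconstant quantizer satisfies LDP.

Grosse, Saeidian, Oechtering and Skoglund [1] study inference under (1) for densities bounded below by a constant $c$. They show that binary testing and mean estimation can then sometimes be done at the non-private rate. The question behind their work is whether distributional assumptions in the privacy definition let an analyst escape the statistical cost of LDP.

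Contraction inequalities compare pairs of distributions, so they do not settle this question for general tasks. We answer it by showing that LDP users can reproduce the output of a PML protocol. The resulting protocol is private whatever the data distribution is. The model is needed only for its accuracy.

### A. Our Contributions

The cost of passing from $\varepsilon$-PML to $\alpha$-LDP is governed by a number $\kappa\le e^\varepsilon/(e^\alpha-1)$, defined in (3). At $\alpha=\varepsilon$, it is below $2$ for every model if $\varepsilon\ge1$. On the $c$-interior it is bounded uniformly in $\varepsilon>0$.

Section III produces one exact sample from $P\mathsf K$ with $1+O(\kappa e^\varepsilon)$ LDP users on average (Theorem 1).

Section IV contains the main result, Theorem 2. Any PML protocol with $n$ users and $R$ rounds can be simulated with
$$(1+O(\kappa))\,n+O\big(R\,e^\varepsilon\log^2(ne^\varepsilon/\delta)\big)$$
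LDP users. The bound does not depend on the alphabets, the dimension, the kernels or the task.

Interaction can itself be powerful, so Section V does without it. For the single-kernel protocols considered in [1], Theorem 3 gives a one-round simulation with $(1+O(\kappa(1+\varepsilon)))\,n+o(n)$ users.

Section VI shows that the factor $1+\kappa$, the additive term $e^\varepsilon$, and the factor $\varepsilon$ for one round are all necessary (Theorem 4). Thus PML has a real advantage at large $\varepsilon$ when samples are few or interaction is forbidden.

Section VII transfers sample complexities between the two definitions. It also determines the minimax rate of mean estimation on the Euclidean ball, which was left open in [1].

## II. Preliminaries

### A. Notation and Assumptions

All spaces are standard Borel and logarithms are natural. Inequalities between measures hold setwise. A *model* $\mathcal P$ is a nonempty set of distributions on $\mathcal X$. Users hold independent samples from an unknown $P\in\mathcal P$.

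When a kernel is chosen adaptively, we assume that the objects of Lemma 1 can be chosen measurably in the history. This is automatic if there are countably many histories.

### B. Pointwise Maximal Leakage

A kernel satisfies *$\varepsilon$-PML on $\mathcal P$* if (1) holds. As in [1], the inequality is required for every $x\in\mathcal X$. Every $\varepsilon$-LDP kernel satisfies $\varepsilon$-PML on every model.

For a finite reference measure $\mu$, the *$c$-interior* is $\mathcal P_c=\{P\ll\mu:dP/d\mu\ge c\}$. Put $d_c=1-c\mu(\mathcal X)\in(0,1)$. On this model we adopt the regularity convention of [1], under which [1, Lemma 1] states that $\varepsilon$-PML implies
$$\mathsf K(\cdot|x)\le e^\varepsilon\big(c\,\mu\mathsf K+d_c\,\mathsf K(\cdot|x')\big)\qquad\text{for all }x,x'.\tag{2}$$

Throughout, we write
$$\tau=e^{-\varepsilon},\qquad \sigma=\frac{\omega}{e^\alpha-1},\qquad \kappa=\frac\sigma\tau.\tag{3}$$
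The choice $\omega=1$ is always allowed. On $\mathcal P_c$ we take $\omega=\min\{1,(1-\tau)/d_c\}$. For kernels known to be $\varepsilon$-LDP we take $\omega=1-\tau$. At $\alpha=\varepsilon$ we have $\kappa=\omega/(1-\tau)$, so $\kappa<2$ if $\varepsilon\ge1$, and $\kappa\le1/d_c$ on $\mathcal P_c$.

### C. Protocols and Simulation

An *$R$-round protocol* splits its users into $R$ groups of fixed sizes. In each round, the analyst assigns a kernel to every user of the next group, based on earlier messages and public randomness. Each user speaks once. The protocol is $\varepsilon$-PML, or $\alpha$-LDP, if every kernel it can assign is. An *i.i.d. protocol* has one round and one fixed kernel.

**Definition 1.** A protocol $\Pi'$ *$\delta$-simulates* $\Pi$ if a randomized function of the transcript of $\Pi'$ is within total variation $\delta$ of the transcript of $\Pi$ under every $P\in\mathcal P$. The function may not depend on $P$.

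A $\delta$-simulation changes the risk of any decision rule with loss in $[0,1]$ by at most $\delta$, at every $P\in\mathcal P$. Our constructions use a random number of users. To obtain a fixed number $N$, we abort when $N$ would be exceeded and add the probability of this event to the error.

### D. Bernoulli Factories

A Bernoulli factory for $f$ turns flips of a coin with unknown bias $z$ into one flip with bias $f(z)$ [14]. We use the following result of Nacu and Peres [15, Theorem 2 and Proposition 21].

**Fact 1.** Let $I\subset(0,1)$ be a closed interval and let $f:I\to(0,1)$ be real analytic. Then $f$ has a factory whose number of flips has an exponential tail, uniformly over $z\in I$.

### E. Related Works

The closest result is [1, Lemma 2]. It adds a floor to a PML kernel $\mathsf K$ and obtains an LDP kernel $\mathsf M$ with $P\mathsf K=\bar P\mathsf M$, where $\bar P=(P-c\mu)/d_c$. This transfers contraction bounds. It does not give a simulation, because the users hold samples from $P$ and not from $\bar P$. We also begin by adding a floor, and our work lies in removing it. The same lemma shows that $\mathsf K$ is itself LDP, with a larger parameter, when $e^\varepsilon c\mu(\mathcal X)<1$.

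Known black-box reductions relate LDP to statistical queries with polynomial overhead [8], approximate LDP to pure LDP [9], and different forms of interaction to each other [10]. Rejection sampling from public candidates is used to compress LDP messages in [11], [12]. Simulation of samples under communication constraints is developed in [13]. Duchi and Rogers [3] show that several relaxations of LDP do not improve the rates of specific estimation problems.

Bernoulli factories were used for black-box reductions in mechanism design in [20]. Fast factories for smooth functions are constructed in [16], and non-adaptive ones in [14], [17]. Our Lemma 4 is a quantitative version of these ideas, built from extrapolated Bernstein polynomials [19] and a randomly chosen level [18]. Section IV uses the random delays of Leighton, Maggs and Rao [21].

## III. Exact Simulation of a PML Kernel

In Sections III–V, unless stated otherwise, we fix $\kappa_0$ and assume $\kappa\le\kappa_0$. The letter $C$ denotes constants that depend only on $\kappa_0$.

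### A. Draws and Probes

The following lemma, proved in Appendix A, is the only consequence of PML that the simulations use.

**Lemma 1.** Let $\mathsf K$ satisfy $\varepsilon$-PML on $\mathcal P$. There are a measure $r$ of total mass $Z\in[1,e^\varepsilon]$ and a measurable $a:\mathcal Y\times\mathcal X\to[1-\omega,1]$ such that $\mathsf K(dy|x)=a(y,x)\,r(dy)$. Moreover, for every $P\in\mathcal P$,
$$p(y):=\int a(y,x)\,P(dx)\ge\tau\qquad r\text{-a.e.}$$

Thus $P\mathsf K=p\,r$. Put $q=p+\sigma$, so that $q\in[\sigma+\tau,1+\sigma]$, and note that $\sigma Z\le\kappa$. By the choice of $\sigma$,
$$a(y,x)+\sigma\le e^\alpha\big(a(y,x')+\sigma\big).\tag{4}$$
We will also use the implication
$$u,u'\in[0,\tfrac12],\quad u\le e^\alpha u'\quad\Longrightarrow\quad 1-u'\le e^\alpha(1-u),\tag{5}$$
which holds because $u-u'\le(e^\alpha-1)u'\le(e^\alpha-1)(1-u)$.

Our simulations are built from two operations.

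- A *draw* asks one user to apply the kernel $(a(y,x)+\sigma)\,r(dy)/(1+\sigma Z)$. This kernel is $\alpha$-LDP by (4). The answer has law $q\,r/(1+\sigma Z)$.
- A *probe* at $y$ of *duration* $t$ returns a Poisson variable with mean $t\,q(y)$.

To implement a probe, take a Poisson number of users with mean $2t(1+\sigma)$. Each sends a bit that equals one with probability
$$\frac{a(y,x)+\sigma}{2(1+\sigma)},\tag{6}$$
and the analyst counts the ones. These bits are $\alpha$-LDP by (4) and (5).

### B. Removing the Floor

A draw $y$ becomes a sample from $P\mathsf K$ if we discard it with probability $\sigma/q(y)$. The analyst does not know $q(y)$, and must realize this probability from probes.

Let $b$ be the multiple of $\tau/4$ in $[\sigma+\tau/4,\sigma+\tau/2)$, and put
$$S=2(1+\kappa_0)^2,\qquad s=S\tau,\qquad \gamma=\frac\sigma b,\qquad \pi=1-e^{-q/s},\qquad \pi_0=\frac bs.$$
Then $\gamma\le\min\{1,4\kappa\}$, and $\pi_0$ lies in a finite set that depends only on $\kappa_0$. Since $q/s\ge(1+\kappa)/S$ and $1-e^{-u}\ge u-u^2/2$,
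$$\pi-\pi_0\ge\frac1{2S}-\frac{(1+\kappa)^2}{2S^2}\ge\frac1{4S}.\tag{7}$$

**Lemma 2.** There is a procedure that uses probes at $y$ of duration at most $1$ and discards $y$ with probability exactly $\sigma/q(y)$. Its expected total duration is at most $C\kappa/q(y)$. It makes at most $e^\varepsilon F$ probes, where $\mathbb P[F>k]\le Ce^{-k/C}$.

*Proof.* Longer probes are split into pieces of duration at most $1$. The procedure has three steps.

1. With probability $1-\gamma$, keep $y$ and stop.
2. Choose $U$ uniformly in $[0,1]$ and probe for total duration $U/s$. At the first nonzero answer, keep $y$ and stop.
3. Discard $y$ with probability $\pi_0/\pi$, and otherwise keep it.

For Step 3, a probe of duration $1/s$ and a fair coin give a flip with bias $\pi/2$. By (7), this bias lies in $[\pi_0/2+1/(8S),\,1/2]$. Apply Fact 1 on this interval to $f(z)=\pi_0/(2z)$. Only finitely many such functions occur, so the tail bound depends only on $\kappa_0$.

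Step 2 sees no nonzero answer with probability $\mathbb Ee^{-qU/s}=s\pi/q$. The probability of discarding is therefore
$$\gamma\cdot\frac{s\pi}q\cdot\frac{\pi_0}\pi=\frac\sigma q.$$
Step 2 lasts at most one unit longer than an exponential waiting time of rate $q$. Since $q\le1+\kappa_0$, the expected duration is at most
$$\gamma\Big(\frac1q+1+\frac{s\pi}q\cdot\frac Cs\Big)\le\frac{C\kappa}q.$$
Finally, $\lceil1/s\rceil\le e^\varepsilon$, so we can take $F$ to be one plus the number of flips in Step 3. ∎

A *job* for $\mathsf K$ repeats independent trials until a draw is kept. Each trial is a draw followed by the procedure of Lemma 2.

**Theorem 1.** Let $\mathsf K$ satisfy $\varepsilon$-PML on $\mathcal P$. A job is $\alpha$-LDP. For every $P\in\mathcal P$, its output has law exactly $P\mathsf K$, and it uses at most $1+C\kappa e^\varepsilon$ users in expectation.

*Proof.* A trial keeps a point in $dy$ with probability $p(y)\,r(dy)/(1+\sigma Z)$. Hence the output has law $P\mathsf K$, and the number of trials is geometric with mean $1+\sigma Z\le1+\kappa$. Wald's identity and Lemma 2 give, for every measurable $g\ge0$,
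$$\mathbb E\sum_{\text{probes }(y,t)}t\,g(y)\le\int\frac{C\kappa}{q(y)}\,g(y)\,q(y)\,r(dy)=C\kappa\int g\,dr.\tag{8}$$
Taking $g=2(1+\sigma)$ bounds the expected number of users spent on probes by $C\kappa Z$. ∎

## IV. Simulation at the Same Privacy Level

At $\alpha=\varepsilon$, Theorem 1 loses a factor $e^\varepsilon$, because almost all of the bits (6) may be zero. We remove this factor by letting each user serve many jobs. For $\delta\in(0,1)$, write
$$L=1+\log(ne^\varepsilon/\delta).$$

**Theorem 2.** Let $\mathcal P$ be any model and assume $\kappa\le\kappa_0$. Every $R$-round $\varepsilon$-PML protocol with $n$ users is $\delta$-simulated by an $\alpha$-LDP protocol with
$$N\le(1+C\kappa)\,n+CR\,e^\varepsilon L^2$$
users and at most $CR\,e^\varepsilon L$ rounds.

Consider a finite list of probes $(y_j,t_j)$, possibly belonging to different kernels with densities $a_j$. Its *load* on an input $x$ is
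$$W(x)=\sum_jt_j\big(a_j(y_j,x)+\sigma\big).$$
The next lemma, proved in Appendix B, shows that the load determines the number of users needed.

**Lemma 3.** Consider a random finite list of probes. Suppose that, for each fixed $x$, the load $W(x)$ has mean at most $\bar W$. Suppose also that it is either a sum of independent terms in $[0,h]$ or compound Poisson with jumps in $[0,h]$. Let $u\ge1$ and $V=2\bar W+hu$.

Then one round of $\alpha$-LDP users, whose number is Poisson with mean $2V$, can answer the whole list. The expected total variation distance from independent exact answers is at most $Ve^{-u}$.

*Proof of Theorem 2.* We replace each PML user by a job. We first analyze the *ideal* execution, in which all probes receive independent exact answers. By Theorem 1 and induction over rounds, it reproduces the transcript exactly.

*Length of a job.* Call each draw or probe an operation. A trial has at most $e^\varepsilon(1+F)$ operations and succeeds with probability at least $1/(1+\kappa_0)$. More than $k$ trials occur with probability at most $e^{-k/C}$. By Chernoff's bound, the first $k$ trials contain more than $Ce^\varepsilon k$ operations with probability at most $e^{-k/C}$. Hence, for $T=\lceil Ce^\varepsilon L\rceil$, all $n$ jobs finish within $T$ operations except with probability $\delta/4$. We stop each job after $T$ operations.

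*Schedule.* Consider a round of the PML protocol with $m$ users, and condition on the past. Give its $m$ jobs independent start times, uniform in $\{1,\dots,T\}$. In each of $2T$ steps, every active job performs its next operation.

Fix $x$ and apply (8) with $g(y)=a(y,x)+\sigma$. The expected load that one job puts on $x$, summed over all steps, is at most
$$C\kappa\int\big(a(y,x)+\sigma\big)\,r(dy)=C\kappa(1+\sigma Z)\le C\kappa.$$
This is where the factor $e^\varepsilon$ disappears: each row of $\mathsf K$ has mass one, even when $r$ has mass $e^\varepsilon$.

A given operation falls in a given step with probability at most $1/T$. So the load on $x$ in one step is a sum of $m$ independent terms in $[0,1+\sigma]$, with mean at most $C\kappa m/T$. We answer the probes of each step by Lemma 3, with $u=C'L$ and
$$V\le C(\kappa m/T+L).$$
Each draw is made by its own user in the same step.

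*Error.* Couple the real and ideal executions step by step until they first disagree. The probability of a disagreement is at most the sum of the expected errors of the steps under the ideal execution. This sum is at most $C(n+RTL)e^{-C'L}$. Since $R\le n$, it is below $\delta/4$ for a large enough constant $C'$.

*Number of users.* The number of users answering probes is Poisson with mean at most $C(\kappa n+RTL)$. With a larger $C$, it obeys the same bound except with probability $\delta/4$.

The number of draws is at most $n$ plus the number of discards. Given the earlier rounds, the numbers $G$ of discards in the ideal jobs are independent geometric variables with mean at most $\kappa$. Choose $\theta>0$ with $\kappa_0(e^\theta-1)=1/2$. Then
$$\mathbb Ee^{\theta G}\le\frac1{1-\kappa(e^\theta-1)}\le e^{C\kappa}.$$
Hence there are at most $C(\kappa n+L)$ discards, except with probability $\delta/4$. Adding the user counts and the four errors proves the theorem. ∎

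**Remark 1.** For $\varepsilon\ge1$ and $\alpha=\varepsilon+\Delta$ with $\Delta\ge0$, we have $\kappa\le2e^{-\Delta}$. The constant is then universal and the leading factor is $1+O(e^{-\Delta})$. For fixed $R$ and large $n$, an absolute increase in the privacy parameter therefore converts any PML protocol to LDP with one percent more users.

## V. Simulation without Interaction

**Theorem 3.** Let $\mathcal P$ be any model and assume $\kappa\le\kappa_0$. Every i.i.d. $\varepsilon$-PML protocol with $n$ users is $\delta$-simulated by a one-round $\alpha$-LDP protocol with
$$N\le\big(1+C\kappa(1+\varepsilon)\big)\,n+Ce^\varepsilon(n/\delta)^{2/3}L^2.$$

All probes must now be chosen before any answer is seen. The following lemma, proved in Appendix C, supplies factories of this kind.

**Lemma 4.** Let $f\in C^3[0,1]$ satisfy $1\le f\le B$, $|f''|\le H^2$ and $|f'''|\le H^3$, where $H\ge1$. For $i\ge0$, there are integers $m_i\le32H^22^i$ and functions $D_i:\{0,1\}^{m_i}\to[0,w_i]$, with $w_i=2B\,2^{-3i/2}$, such that
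$$f(z)=\sum_{i\ge0}\mathbb E_zD_i\qquad\text{for all }z\in[0,1].$$
Here $\mathbb E_z$ refers to independent bits with bias $z$.

A *test* $\theta$ consists of a fixed finite list of probe durations and a randomized rule that accepts or rejects given the answers. Let $t(\theta)$ be its total duration. Let $A_\theta(q)$ be its acceptance probability at a point $y$ with $q(y)=q$.

**Lemma 5.** There is a finite measure $w$ on tests such that, for all $q\in[\sigma+\tau,1+\sigma]$ and all $T\ge e^\varepsilon$,
$$\int A_\theta(q)\,dw=q-b,\qquad\int t(\theta)\,dw\le C(1+\varepsilon),\qquad w\{t(\theta)>T\}\le C\tau(\tau T)^{-3/2}.$$

The proof is in Appendix D.

*Proof of Theorem 3.* Let $\nu=n+C\sqrt n\,L$, with $C$ so large that a Poisson variable of mean $\nu$ is at least $n$ except with probability $\delta/4$. The ideal simulation collects points from two independent sources.

1. It makes a Poisson number of draws, with mean $(1-\gamma)\nu(1+\sigma Z)$. They form a Poisson process of intensity $(1-\gamma)\nu\,q\,r$.
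2. It publicly generates a Poisson process of pairs $(y,\theta)$ with intensity $\gamma\nu\,r\otimes w$. It runs test $\theta$ at $y$ and retains the accepted points. By Lemma 5 and Poisson thinning, these form a Poisson process of intensity $\gamma\nu(q-b)\,r$.

Since $\gamma b=\sigma$, the union is a Poisson process of intensity $\nu(q-\sigma)\,r=\nu\,P\mathsf K$. If it has at least $n$ points, we output $n$ of them, chosen and ordered uniformly at random. Their law is $(P\mathsf K)^{\otimes n}$.

Put $T=Ce^\varepsilon(\nu/\delta)^{2/3}$ and omit the tests longer than $T$. The expected number omitted is at most $C\nu Z\tau(\tau T)^{-3/2}\le\delta/4$.

For each $x$, the load of the remaining probes is compound Poisson. Its jumps are at most $(1+\sigma)T$, and its mean is at most
$$\gamma\nu(1+\sigma Z)\int t\,dw\le C\kappa(1+\varepsilon)\nu.$$
Lemma 3 with $u=CL$ answers all these probes with error at most $\delta/4$, where $V\le C\big(\kappa(1+\varepsilon)\nu+TL\big)$. All kernels are assigned in advance, so the protocol has one round.

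The total number of users is Poisson with mean at most $M=(1+\kappa)\nu+2V$. It is at most $M+C(\sqrt{ML}+L)$ except with probability $\delta/4$. Substituting $\nu$, $T$ and $V$ gives the stated bound. ∎

For $\varepsilon\le1$, Lemma 4 also gives an explicit dependence on $\kappa$.

**Proposition 1.** Let $\varepsilon\le1$, with no restriction on $\kappa$. Every $\varepsilon$-PML protocol with $n$ users is $\delta$-simulated by an $\alpha$-LDP protocol with at most $C_\delta(1+\kappa)^2n$ users, where $C_\delta$ depends only on $\delta$. For an i.i.d. protocol, one round suffices.

*Proof.* Constants in this proof are universal. Fix a smooth $g:\mathbb R\to[1/4,2]$ with three bounded derivatives and $g(p)=p$ on $[1/e,1]$. Apply Lemma 4 to $f(z)=4g(2(1+\sigma)z-\sigma)$, with $B=8$ and $H=C(1+\sigma)$.

A trial publicly chooses $y\sim r/Z$ and a level $i$ with probability proportional to $w_i$. It collects $m_i$ bits (6) and accepts $y$ with probability $D_i/w_i$. Given $y$, the acceptance probability is $4p(y)/\sum_iw_i$. So a trial succeeds with probability at least $1/C$, and its accepted output has law $P\mathsf K$. It uses $O((1+\sigma)^2)$ users in expectation, and $\sigma\le\kappa$.

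Except with probability $\delta/2$, a total of $C(n+\log(2/\delta))$ trials yields $n$ successes. For an i.i.d. protocol the trials run in parallel. Markov's inequality bounds the number of users. ∎

## VI. Lower Bounds

**Theorem 4.** The following hold for simulations of i.i.d. $\varepsilon$-PML protocols.

1. Let $\varepsilon\ge1$ and $\alpha>0$. There are a $c$-interior model and a kernel such that, whenever $\alpha$-LDP protocols with $N_n$ users simulate $n$ users with error tending to zero, $\liminf_nN_n/n\ge1+\kappa$. Here $\kappa=e^\varepsilon/(e^\alpha-1)$.
2. Let $e^\varepsilon\ge28$. There are a $c$-interior model and a kernel such that every $\varepsilon$-LDP protocol that $10^{-3}$-simulates even one user has $N\ge e^\varepsilon/300$.
3. There are universal $\varepsilon_0,c_0>0$ with the following property. For every $\varepsilon\ge\varepsilon_0$ and every $n$, there are a model and a kernel such that every one-round $\varepsilon$-LDP protocol that $10^{-3}$-simulates $n$ users has $N\ge c_0\,\varepsilon n$.

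Parts 1 and 2 allow any number of rounds.

### A. The Leading Factor

*Proof of Part 1.* Take $\mathcal X=\{0,1\}$ with counting measure, $c=\tau$, and the identity kernel. Then $\omega=1$.

Every $\alpha$-LDP kernel on a binary input is a post-processing of randomized response [23]. The transcript is therefore a randomized function of $N_n$ independent bits with bias $(p+\sigma)/(1+2\sigma)$, where $p=P(1)$. At $p=\tau$, the Fisher informations of a raw bit and a randomized bit are
$$I=\frac1{\tau(1-\tau)},\qquad I'=\frac1{(\tau+\sigma)(1-\tau+\sigma)}.$$

Compare $p=\tau$ with $p=\tau+n^{-1/2}$, along a subsequence on which $N_n/n\to\rho<\infty$. By the central limit theorem, the total variation distance between the two laws of the raw sample tends to $2\Phi(\sqrt I/2)-1$, where $\Phi$ is the standard normal distribution function. For the randomized bits it tends to $2\Phi(\sqrt{\rho I'}/2)-1$. Data processing gives $\rho\ge I/I'\ge1+\kappa$. ∎

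### B. The Additive Term

*Proof of Part 2.* Let $k=\lfloor e^\varepsilon/14\rfloor\ge e^\varepsilon/28$. Take $\mathcal X=\{0,\dots,k\}$ with counting measure, $c=\tau$, and the identity kernel. Choose $P(1),\dots,P(k)$ independently and uniformly from $\{\tau,3\tau,7\tau\}$. The remaining mass $P(0)$ is at least $1/2$, so $P\in\mathcal P_c$.

Fix $y\ge1$ and the masses of the other nonzero symbols, and vary $t=P(y)$. Given the history, a message with conditional density $m(x)$ has likelihood $\lambda(t)=\lambda(0)+t(m(y)-m(0))$. Privacy gives $m(y)\le e^\varepsilon\lambda(0)$, and $P(0)\ge1/2$ gives $m(0)\le2\lambda(0)$. Hence $\lambda(t)=\lambda(0)(1+\beta t)$ with $-2\le\beta\le1/\tau$. We claim that
$$\lambda(3\tau)^2\le\frac{\lambda(\tau)\,\lambda(7\tau)}{1-14\tau}.\tag{9}$$
For $\beta\ge0$, this follows from $(1+3u)^2\le(1+u)(1+7u)$ on $[0,1]$. For $\beta<0$, use $\lambda(3\tau)^2\le\lambda(\tau)\lambda(0)$ and $\lambda(7\tau)\ge(1-14\tau)\lambda(0)$.

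Let $\hat Y$ be the simulated output, and put
$$F(t)=\frac1k\sum_{y=1}^k\mathbb P[\hat Y=y\mid P(y)=t].$$
Multiply (9) over the $N$ messages. Then apply the Cauchy–Schwarz inequality over transcripts, the other masses, and $y$. This gives
$$F(3\tau)^2\le(1-14\tau)^{-N}F(\tau)F(7\tau).$$

The event $\{\hat Y\ne0,\ P(\hat Y)=t\}$ has probability $kF(t)/3$. For a true sample it has probability $kt/3$. Thus $|F(t)-t|\le3\cdot10^{-3}/k\le0.084\,\tau$, and
$$e^{28\tau N}\ge(1-14\tau)^{-N}\ge\frac{2.916^2}{1.084\cdot7.084}>1.1.$$
It follows that $N\ge e^\varepsilon/300$. ∎

By Markov's inequality, Part 2 also shows that the expected cost in Theorem 1 has the optimal order at $\alpha=\varepsilon$.

### C. The Cost of a Single Round

The hard model has frequencies on about $\varepsilon$ different scales. We show that a one-round protocol must pay for each scale separately.

*Proof of Part 3.* Constants in this proof are universal.

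*The model.* Define the *light*, *medium* and *heavy* values
$$t_0=2\tau,\qquad t_j=2^{j+3}\tau\quad(1\le j\le J),\qquad t_*=\sqrt\tau.$$
Here $J$ is the largest integer with $t_J<t_*$, so $J\asymp\varepsilon$.

Let $\mathcal X=\{0,1\}^k$ and $P_p=\bigotimes_u\mathrm{Ber}(p_u)$. The model consists of all $P_p$ whose parameters take the values above and satisfy $\sum_up_u\le5\tau k$. With $D=10\tau k$, put
$$\mathsf K(u|x)=\frac{x_u}D\,\mathbf 1\Big\{\sum_vx_v\le D\Big\},$$
and give the remaining mass to a symbol $\bot$.

We let $k\to\infty$ with $n$ and $\varepsilon$ fixed. By Chebyshev's inequality, $(P_p\mathsf K)(u)=(1-o(1))\,p_u/D\ge\tau/D$, uniformly over the model. Also $(P_p\mathsf K)(\bot)\ge1/2$. Hence $\mathsf K$ satisfies $\varepsilon$-PML for large $k$.

Choose the $p_u$ independently, with
$$\mathbb P[p_u=t_j]=\frac\tau{Jt_j}\quad(1\le j\le J),\qquad\mathbb P[p_u=t_*]=\frac\tau{t_*}.$$
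The remaining probability $w_0\ge1/2$ goes to $t_0$. Since $\mathbb Ep_u\le4\tau$, the distribution $P_p$ lies in the model with probability $1-o(1)$.

Let $\mathcal O$ be the set of coordinates that appear among the $n$ simulated outputs. Let $\mathrm{Med}$ and $\mathrm{Light}$ be the expected numbers of medium and light coordinates in $\mathcal O$. True samples repeat a coordinate with probability $o(1)$, so for them these expectations tend to $n/10$ and $w_0n/5$. Simulation changes each by at most $10^{-3}n+o(1)$. For large $k$, therefore,
$$\mathrm{Med}-\frac{0.45}{w_0}\,\mathrm{Light}\ge0.008\,n.\tag{10}$$
We will bound the left side by $CN/J$.

*One coordinate.* Fix $u$, the other parameters, and the public randomness. The $N$ messages are then independent. When $p_u=t$, message $i$ has density $\lambda_i(t)=t\,m_{i1}+(1-t)\,m_{i0}$, where $m_{ib}$ is its density given $X_u=b$. Define
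$$f_u(t)=\mathbb P_t[u\in\mathcal O],\qquad I_u(t)=t^2\sum_{i=1}^N\int\frac{(m_{i1}-m_{i0})^2}{\lambda_i(t)}.$$
We claim that, for medium $t$,
$$f_u(t)\le0.45\,\frac t\tau\,f_u(t_0)+C\min\{1,I_u(t)^2\}.\tag{11}$$

Since $m_{i1}\le e^\varepsilon m_{i0}$, each ratio $\lambda_i(t)/\lambda_i(t_0)$ is at most $B=(1+t/\tau)/3$. Under $\mathbb P_t$, the products $\Lambda_i=\prod_{l\le i}\lambda_l(t_0)/\lambda_l(t)$ form a martingale of mean one. The variances of the factors sum to at most $I_u(t)$. So any subproduct has variance at most $e^{I_u(t)}-1$.

We now use a stopping argument in the style of Hoffmann-Jørgensen [24]. Suppose that $\Lambda_N<1/(1.21B)$, and let $i$ be the first index with $\Lambda_i<1/1.1$. Then $\Lambda_i\ge1/(1.1B)$, so the product of the remaining factors is also below $1/1.1$. Kolmogorov's maximal inequality and independence give
$$\mathbb P_t\Big[\Lambda_N<\frac1{1.21B}\Big]\le\min\Big\{1,\ \big(121(e^{I_u(t)}-1)\big)^2\Big\}\le C\min\{1,I_u(t)^2\}.$$
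On the complementary event, a change of measure bounds the probability that $u\in\mathcal O$ by $1.21B\,f_u(t_0)$. Since $t\ge16\tau$, we have $1.21B\le0.45\,t/\tau$. This proves (11).

*Summing over scales.* The ratio $t/\lambda_i(t)$ is nondecreasing in $t$, and hence so is $I_u(t)/t$. Put $v_u=I_u(t_*)/t_*$. Splitting the geometric sum at $t_j=1/v_u$ gives
$$\sum_{j=1}^J\frac{\min\{1,I_u(t_j)^2\}}{t_j}\le\sum_{j=1}^J\min\Big\{\frac1{t_j},\ v_u^2t_j\Big\}\le4v_u.$$
Multiply (11) at $t=t_j$ by $\tau/(Jt_j)$, sum over $j$ and $u$, and take expectations. The quantity $I_u(t_*)$ does not depend on $p_u$, and $\mathbb P[p_u=t_*]=\tau/t_*$. Therefore
$$\mathrm{Med}-\frac{0.45}{w_0}\,\mathrm{Light}\le\frac CJ\ \mathbb E\sum_{u:\,p_u=t_*}I_u(t_*).\tag{12}$$

*The information in one message.* Fix $p$, the public randomness, and a user $i$. Given that user's message, the posterior law of the input has density at most $e^\varepsilon$ with respect to the product measure $P_p$. Let $\xi_u$ be the posterior probability that $X_u=1$. Superadditivity of relative entropy gives $\sum_ud(\xi_u\|p_u)\le\varepsilon$, where $d$ is the binary relative entropy.

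For $t<1/2$ we have $d(\xi\|t)\ge(\xi-t)^2\log\frac{1-t}t$ [22, Theorem 1]. Bayes' rule gives $\xi_u-p_u=p_u(1-p_u)(m_{i1}-m_{i0})/\lambda_i(p_u)$. Averaging over the message, user $i$ thus contributes at most
$$\frac{\varepsilon}{(1-t_*)^2\log\frac{1-t_*}{t_*}}\le3$$
to the sum in (12), once $\varepsilon_0$ is large. Combining (10) and (12) yields $N\ge nJ/C\ge c_0\varepsilon n$. ∎

**Remark 2.** For small $\varepsilon$, some condition such as a lower bound on $d_c$ is needed for equivalence at the same privacy level. On $\{1,\dots,k\}$, let $\mathsf K$ report a uniformly random symbol other than the input. On the model $\{P:\max_xP(x)\le2/k\}$, it satisfies $\varepsilon$-PML with $\varepsilon\asymp1/k$. Test the uniform distribution against the one obtained by moving mass $h=1/(2k)$ between two symbols. The output laws have squared Hellinger distance of order $\varepsilon h^2$, so $O(1/(\varepsilon h^2))$ users suffice. Under $\varepsilon$-LDP, $\Omega(1/(\varepsilon^2h^2))$ users are necessary [2].

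## VII. Applications

### A. Arbitrary Decision Problems

Fix a decision problem with loss in $[0,1]$. Let $n^{\rm PML}_\varepsilon(\zeta)$ and $n^{\rm LDP}_\alpha(\zeta)$ be the least numbers of users that achieve worst-case risk $\zeta$, with any number of rounds. The worst case may be taken over any fixed subset of the model. Clearly $n^{\rm PML}_\varepsilon(\zeta)\le n^{\rm LDP}_\varepsilon(\zeta)$.

**Corollary 1.** The following hold with $C$ universal and $C_\delta$ depending only on $\delta$.

1. If $\varepsilon\ge1$ and an $R$-round $\varepsilon$-PML protocol with $n$ users has risk $\zeta$, then $n^{\rm LDP}_\varepsilon(\zeta+\delta)\le Cn+CRe^\varepsilon L^2$.
2. If $\varepsilon\ge1$, then $n^{\rm LDP}_{2\varepsilon}(\zeta+\delta)\le C_\delta\,n^{\rm PML}_\varepsilon(\zeta)$.
3. If $\varepsilon\le1$ and the model is $\mathcal P_c$, then $n^{\rm LDP}_\varepsilon(\zeta+\delta)\le C_\delta\,d_c^{-2}\,n^{\rm PML}_\varepsilon(\zeta)$.
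4. If $\alpha\le\varepsilon\le1$, then $n^{\rm LDP}_\alpha(\zeta+\delta)\le C_\delta\,(\varepsilon/\alpha)^2\,n^{\rm LDP}_\varepsilon(\zeta)$.

*Proof.* Part 1 is Theorem 2. For Part 2, we have $\kappa e^\varepsilon\le2$, so we may apply Theorem 1 to each user and then use Markov's inequality. Parts 3 and 4 follow from Proposition 1, with $\kappa\le1/d_c$ and $\kappa=(e^\varepsilon-1)/(e^\alpha-1)\le2\varepsilon/\alpha$ respectively. ∎

Part 4 concerns LDP alone. It shows that the quadratic cost of tightening the privacy parameter, familiar from particular problems [2], is an upper bound for every problem.

### B. Privacy for Free

**Corollary 2.** Let $\mathcal X$ be finite with counting measure and $|\mathcal X|\ge2$, and let $\alpha\ge\log(1/c)$. On $\mathcal P_c$, a raw sample of size $n$ is $\delta$-simulated by an $\alpha$-LDP protocol with at most
$$\Big(1+\frac{Ce^{-\alpha}}c\Big)\,n+\frac Cc\log^2\frac n{c\delta}$$
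users, where $C$ is universal.

*Proof.* The identity kernel satisfies $\log(1/c)$-PML, and $\kappa\le2e^{-\alpha}/c\le2$. Apply Theorem 2. ∎

On general alphabets, Theorem 2 applies in the same way to the mechanisms of [1] that attain non-private rates. For large $n$, those rates are therefore also attained under LDP with the same parameter.

### C. Mean Estimation

Let $\mathcal X$ be the Euclidean unit ball in $\mathbb R^d$ with Lebesgue measure. Let $\mathfrak R_n^{\varepsilon,c}$ be the minimax squared error for the mean over $\mathcal P_c$, among i.i.d. $\varepsilon$-PML protocols. For large $\varepsilon$ and fixed $d_c$, the lower bound in [1] has order $\max\{1,de^{-\varepsilon}\}/n$. Its authors tentatively conjecture that it can be attained, which would make privacy free at $\varepsilon\approx\log d$. The correct threshold is $\varepsilon\asymp d$.

**Proposition 2.** For all $\varepsilon>0$, with constants depending only on $d_c$,
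$$\mathfrak R_n^{\varepsilon,c}\asymp\min\Big\{1,\ \frac d{n\min\{\varepsilon^2,\varepsilon,d\}}\Big\}.$$

Because the mean is linear, a direct reduction to known LDP results suffices here.

*Proof.* For $\varepsilon\le d$, there is an unbiased $\varepsilon$-LDP mechanism on the ball with second moment $O(d/\min\{\varepsilon,\varepsilon^2\})$ [25, Section 4.1]. Averaging its outputs at level $\min\{\varepsilon,d\}$, or returning zero, gives the upper bound.

For the lower bound, define a kernel $\mathsf T$ on $v\in\{0,1\}^d$. With probability $1-d_c$, it outputs a uniform point of $\mathcal X$. Otherwise it outputs a uniform point of the ball of radius $1/2$ around $v/(2\sqrt d)$. Its rows lie in $\mathcal P_c$. Integrating (1) gives $P\mathsf K\le e^\varepsilon Q\mathsf K$ for all $P,Q\in\mathcal P_c$, so $\mathsf{TK}$ is $\varepsilon$-LDP.

The kernel $\mathsf T$ multiplies means by $d_c/(2\sqrt d)$. By [3, Corollary 1] and the non-private bound $d/n$, estimating a mean on $\{0,1\}^d$ under $\varepsilon$-LDP has risk at least of order $d\min\{1,\,d/(n\min\{\varepsilon^2,\varepsilon,d\})\}$. Multiplying by $d_c^2/(4d)$ finishes the proof. ∎

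## VIII. Conclusions

Consider local protocols on i.i.d. data with a bounded number of rounds and a large sample. PML then saves at most a constant factor in samples over interactive LDP with the same parameter. This holds for every model when $\varepsilon\ge1$, and for every $\varepsilon$ on the $c$-interior. At large $\varepsilon$, the worst-case advantage of a PML kernel has order $e^\varepsilon$ for a single sample. For large samples it has order $\varepsilon$ against one-round LDP.

We do not know whether the factor $R$ in Theorem 2 is necessary, or whether Part 3 of Theorem 4 holds on a $c$-interior model. Our simulations rely on public randomness, and we have not addressed their computational cost.

## Appendix A: Proof of Lemma 1

Fix $P_0\in\mathcal P$. By (1), every row $\mathsf K(\cdot|x)$ has a density bounded by $e^\varepsilon$ with respect to $P_0\mathsf K$. Let $r$ be the measure whose density is the essential supremum of this family. It is the least measure that dominates all rows. Hence (1) gives $r\le e^\varepsilon P\mathsf K$ for every $P\in\mathcal P$, and $1\le Z\le e^\varepsilon$.

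Since the spaces are standard Borel, the densities $a(\cdot,x)=d\mathsf K(\cdot|x)/dr$ have a jointly measurable version with values in $[0,1]$. The inequality $r\le e^\varepsilon P\mathsf K$ says that $p\ge\tau$ almost everywhere.

If $\mathsf K$ is $\varepsilon$-LDP, then $r\le e^\varepsilon\mathsf K(\cdot|x)$, so $a(\cdot,x)\ge\tau$. On $\mathcal P_c$, inequality (2) and the bound $c\,\mu\mathsf K\le(1-d_c)r$ give
$$\tau r\le(1-d_c)\,r+d_c\,\mathsf K(\cdot|x),$$
so $a(\cdot,x)\ge1-(1-\tau)/d_c$. In each case $a(\cdot,x)\ge1-\omega$ almost everywhere, for each $x$. Replacing $a$ by $\max\{a,1-\omega\}$ makes this hold everywhere and changes no row. ∎

## Appendix B: Proof of Lemma 3

Condition on the list, and call $x$ *overloaded* if $W(x)>V$. Put $a_j'(x)=1-\omega$ for overloaded $x$, and $a_j'(x)=a_j(y_j,x)$ otherwise. A user with input $x$ sends the index $j$ with probability
$$\frac{t_j\,(a_j'(x)+\sigma)}{2V},$$
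and sends $\bot$ with the remaining probability. If every input is overloaded, all users send $\bot$ instead.

If some input is not overloaded, the index probabilities sum to at most $1/2$ for every $x$. The kernel is then $\alpha$-LDP by (5) and by (4), which holds for any two values in $[1-\omega,1]$.

The answer to probe $j$ is the number of users who send $j$. By Poisson splitting, the answers are independent Poisson variables. Their means are at most the required ones, and the total deficit is at most $\int W\,\mathbf 1\{W>V\}\,dP$. Adding independent Poisson variables for the deficits shows that this integral bounds the total variation error.

It remains to average over the list. Since $e^z\le1+2z$ on $[0,1]$, either hypothesis gives $\mathbb Ee^{W(x)/h}\le e^{2\bar W/h}$. Since $V\ge h$, we have $W\,\mathbf 1\{W>V\}\le Ve^{(W-V)/h}$. By Fubini's theorem, the expected error is at most $Ve^{(2\bar W-V)/h}=Ve^{-u}$. ∎

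## Appendix C: Proof of Lemma 4

Let $\xi\in\{0,1\}^M$ have mean $\bar\xi$. For $m\le M$, let $U_m$ be the average of $f(\bar\xi_A)$ over all $m$-element subsets $A$, where $\bar\xi_A$ is the mean over $A$.

For a uniformly random $A$, the variable $\bar\xi_A$ has mean $\bar\xi$ and variance $v(1/m-1/M)$, where $v=\frac M{M-1}\bar\xi(1-\bar\xi)\le\frac12$. By Hoeffding's comparison with sampling with replacement [22, Theorem 4], its fourth central moment is at most $m^{-2}$. Taylor's theorem therefore gives
$$\Big|U_m-f(\bar\xi)-\frac v2f''(\bar\xi)\Big(\frac1m-\frac1M\Big)\Big|\le\frac{H^3}6\,m^{-3/2}.\tag{13}$$
Also $U_M=f(\bar\xi)$.

Let $m_0$ be the power of two in $[16H^2,32H^2)$, and put $m_i=2^im_0$. On strings of length $M=m_i$, define
$$\Delta_0=2U_M-U_{M/2},\qquad\Delta_i=2U_M-3U_{M/2}+U_{M/4}\quad(i\ge1).$$
A second-order expansion gives $|\Delta_0-f(\bar\xi)|\le H^2/(4m_0)\le1/64$. For $i\ge1$, the terms in $f$ and $f''$ cancel in (13). Hence
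$$|\Delta_i|\le3H^3m_i^{-3/2}\le e_i:=\tfrac3{64}\,2^{-3i/2},\qquad\sum_{i\ge1}e_i<\tfrac1{32}.$$

Put $D_i=\Delta_i+e_i$ for $i\ge1$, and $D_0=\Delta_0-\sum_{i\ge1}e_i$. Then $0\le D_i\le w_i$ for all $i$.

Finally, $\mathbb E_zU_m$ is the Bernstein polynomial $\beta_m(z)$ of $f$. The sum $\sum_{l\le i}\mathbb E_z\Delta_l$ telescopes to $2\beta_{m_i}(z)-\beta_{m_i/2}(z)$, which tends to $f(z)$. ∎

## Appendix D: Proof of Lemma 5

Integration by parts gives $\int_0^{1/s}(1-st)\,q^2e^{-qt}\,dt=q-s\pi$. Since $1/S\le1/s$, we obtain
$$q-b=\int_0^{1/S}(1-st)\,q^2e^{-qt}\,dt+\int_{1/S}^{1/s}(1-st)\,q^2e^{-qt}\,dt+s(\pi-\pi_0).$$
We represent each of the three terms by tests.

For the first and third terms we use the following consequence of Lemma 4. Let $g\ge1/C$ on $[0,1]$, with $g$ and its first three derivatives bounded by $C$. The indicator that a probe of duration $t$ is nonzero has bias $1-e^{-qt}$. Apply Lemma 4 to a constant multiple of $g$, and accept with probability $D_i/w_i$ at level $i$. This represents $g(1-e^{-qt})$ by tests with weights at most $C2^{-3i/2}$ and durations at most $C2^it$.

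*First term.* Put $\rho=1-e^{-q/S}$, so that $\rho\le1/2$. Substituting $t=u/S$ writes the term as $\rho^2g(\rho)$, where
$$g(\rho)=S\Big(\frac{\log(1-\rho)}\rho\Big)^2\int_0^1(1-\tau u)(1-\rho)^u\,du.$$
On $[0,3/4]$, this function is at least $S/8$. It and its first three derivatives are bounded there uniformly in $\tau\le1$. Using a fixed smooth cutoff on $[1/2,3/4]$, interpolate to the constant $S$ and extend to $[0,1]$.

Apply the representation above with $t=1/S$. To obtain the factor $\rho^2$, require two further probes of duration $1/S$ to be nonzero. These tests contribute at most $C$ to $\int t\,dw$. Those longer than $T$ have total weight at most $CT^{-3/2}\le C\tau(\tau T)^{-3/2}$.

*Second term.* Use one probe of duration $t$, and accept if the answer equals $2$. The acceptance probability is $(qt)^2e^{-qt}/2$. Give this test the weight $2(1-st)\,t^{-2}\,dt$ on $[1/S,1/s]$. The total weight is at most $2S$, and the contribution to $\int t\,dw$ is at most $2\log(S/s)=2\varepsilon$. None of these tests is longer than $e^\varepsilon$.

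*Third term.* By (7), the function $\pi-\pi_0$ agrees on the relevant range with a smooth function $g(\pi)\ge1/(8S)$ on $[0,1]$ whose first three derivatives are bounded by $C$. Apply the representation above with $t=1/s$, and multiply the weights by $s$. The weights are at most $Cs2^{-3i/2}$ and the durations are at most $C2^i/s$. These tests contribute at most $C$ to $\int t\,dw$. Those longer than $T$ have total weight at most $Cs(sT)^{-3/2}\le C\tau(\tau T)^{-3/2}$.

The sum of the three measures is the required $w$. ∎
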